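\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\kest}{\hat{k}}

\title{Differentially Private $k$-Core Decomposition from Vertex Lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Li, and Liu~\cite{DLL23} proved that all core numbers of an $n$-vertex graph can be released under $\eps$-(local) edge differential privacy with additive error $O(\log(n)/\eps)$ and no multiplicative error. Their proof makes the classical peeling algorithm private through a multidimensional sparse vector technique. We give a shorter proof from first principles. Each vertex draws one random budget, pays $e^{-\eps d/4}$ in every round in which it has $d$ remaining neighbors, and leaves once it has overspent. A counting argument shows that the logarithm of its lifetime, to base $e^{\eps/4}$, approximates its core number. The joint law of the lifetimes is an explicit product, from which privacy can be read off.

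A small change to the algorithm gives a protocol with at most $2n$ rounds. It can be simulated centrally in near-linear time, still with no multiplicative error.
\end{abstract}

\section{Introduction}

The core number of a vertex measures how well connected a subgraph containing it can be. The classical way to compute core numbers is peeling~\cite{MB83}: delete vertices of degree below a threshold until none is left to delete, raise the threshold, and repeat. Peeling may consult the degree of one vertex $\Omega(n)$ times. This is an obstacle to differential privacy~\cite{DMNS06}, since paying for each consultation separately makes the estimates useless.

Dhulipala, Li, and Liu~\cite{DLL23} overcame the obstacle by perturbing each vertex's threshold once and its degree in every round. They prove that a multidimensional AboveThreshold mechanism is private, by conditioning on part of the noise and changing variables in an integral over the rest. They then move this mechanism to the local model and couple noisy peeling to an instance of it. For accuracy, they bound all the noise variables and compare noisy peeling with the true cores at each threshold.

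This paper proves their main theorem with a process that has no degree thresholds and needs only one random number per vertex. Instead of deleting vertices of low degree, we let them wear out faster. The $k$-core then lasts for a time exponential in $k$, so the core numbers can be read from the clock.

\subsection{Our Contributions}

Throughout, $G=(V,E)$ is a simple undirected graph with $n\ge2$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of $v$, and $d_S(v)=|N(v)\cap S|$.

\begin{definition}\label{def:core}
The \emph{core number} of $v$ is $k(v)=\max_{K\ni v}\min_{u\in K}d_K(u)$, where $K$ ranges over subsets of $V$. Equivalently, $k(v)$ is the largest $k$ such that $v$ lies in the \emph{$k$-core}, the largest induced subgraph of minimum degree at least $k$.
\end{definition}

\begin{definition}
Estimates $\kest(v)$ are \emph{$(\phi,\zeta)$-approximate core numbers} if $k(v)-\zeta\le\kest(v)\le\phi\,k(v)+\zeta$ for every $v\in V$.
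\end{definition}

We prove the following form of the main theorem of~\cite{DLL23}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $\eps$-local edge differentially private algorithm that, for every $\beta\in(0,1)$, outputs $\bigl(1,\frac4\eps\ln\frac{2n^2}{\beta}\bigr)$-approximate core numbers with probability at least $1-\beta$.
\end{theorem}

Taking $\beta=n^{-c}$ gives additive error at most $4(c+3)\ln(n)/\eps$ with probability at least $1-n^{-c}$. A local algorithm is also private in the central model, so both readings of the original statement follow. The proof consists of one deterministic lemma (Section~\ref{sec:variant}) and one explicit probability (Section~\ref{sec:private}). It uses no sparse vector lemma, composition theorem, coupling, or change of variables.

Like the original statement, Theorem~\ref{thm:main} does not bound the number of rounds, and our simplest algorithm can take exponentially many. Speeding up its clock removes this cost and leaves the privacy proof unchanged (Section~\ref{sec:efficient}).

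\begin{theorem}\label{thm:fast}
Theorem~\ref{thm:main} also holds, with additive error $\frac8\eps\ln\frac{4n^2}{\beta}$, for an algorithm that takes at most $2n$ rounds. This algorithm can be run centrally with $O((n+m)\log n)$ operations on real numbers.
\end{theorem}

For comparison, the near-linear time implementation in~\cite{DLL23} loses a multiplicative factor of $1+\eta$, for a constant $\eta>0$.

\subsection{Related Work}

Private core decomposition was introduced by Dhulipala et al.~\cite{DLRSSY22}, who obtained a $(2+\eta,O(\log^3(n)/\eps))$-approximation in the local model. After~\cite{DLL23}, Henzinger, Sricharan, and Zhu~\cite{HSZ24} showed that logarithmic additive error is necessary. Using continual counting, they also obtained error $O(\log^2(n)/\eps)$ with vertices that keep no secret state between rounds. Our algorithms can be run in that way too. The two papers were combined in~\cite{DHLLSZ25}, which proves the optimal bound with $O(n)$ rounds through the multidimensional AboveThreshold mechanism.

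The simplest earlier privacy analysis that we know is due to Henzinger, Safavi, and Vadhan~\cite{HSV}, who treat the protocol of~\cite{DHLLSZ25} as a concurrent parallel composition of interactive mechanisms. A complete proof along their route needs that composition theorem, the privacy of AboveThreshold, and the accuracy analysis of noisy peeling. We invoke none of these.

\paragraph{Sources of Our Ideas.}
The closest work to our privacy calculation is that of Durfee~\cite[Section~3.1]{Dur23}. He gives a closed form for the stopping law of AboveThreshold with Gumbel noise, deduces privacy from it, and restates the mechanism as an iterated exponential mechanism. Gumbel noise had been used in the sparse vector technique earlier in~\cite{CNN22}. Each factor of our formula~\eqref{eq:law} is Durfee's expression for the queries $-d_{S_t}(v)$ and threshold $0$, so the law of a single vertex is not new. It is also standard that the probability of a local transcript factors over the parties. Nguyen and Vullikanti~\cite{NV21}, building on Gupta et al.~\cite{GLMRT10}, peel with weights exponentially small in the degree to find dense subgraphs under $(\eps,\delta)$-privacy. Section~\ref{sec:efficient} borrows two devices from~\cite{DLL23}: advancing after a round with no deletions, and updating a vertex only when a neighbor leaves.

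What we believe to be new is the reading of core numbers as logarithms of lifetimes (Lemma~\ref{lem:life}), and the use of a single budget per vertex to drive the peeling. The budgets make the accuracy argument deterministic, and they make each transcript correspond to a box in $\mathbb R^n$.

\section{Differential Privacy Background}

We need only definitions. The vertex set is public, and two graphs on it are \emph{edge-neighboring} if one is obtained from the other by adding an edge.

\begin{definition}
A randomized algorithm $\mathcal M$ is \emph{$\eps$-edge differentially private} if
$\Pr[\mathcal M(G)\in Y]\le e^{\eps}\Pr[\mathcal M(G')\in Y]$
for all edge-neighboring $G,G'$ and all sets $Y$ of outputs.
\end{definition}

\subsection{Local Edge Differential Privacy}

In the local model of~\cite{DLRSSY22,DLL23}, each vertex knows only its own neighbors, and the curator is not trusted.

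\begin{definition}
A \emph{local randomizer} for $v$ is an edge differentially private algorithm whose input is $N(v)$. In each round of a \emph{protocol}, the curator uses the messages published so far to assign local randomizers to some vertices, and these vertices publish the outputs. The \emph{transcript} lists all assignments and outputs, and the final answer is computed from it. The protocol is \emph{$\eps$-local edge differentially private} if the map from the graph to the entire transcript is $\eps$-edge differentially private.
\end{definition}

In~\cite{DLL23}, each vertex also stores a secret random number between rounds. We describe our algorithm in the same way, and then observe that the storage is unnecessary.

\section{Differentially Private $k$-Core Decomposition}

We first analyze a deterministic process with arbitrary budgets. We then make it private by drawing the budgets at random, which proves Theorem~\ref{thm:main}. The last subsection is needed only for Theorem~\ref{thm:fast}.

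\subsection{Peeling without Thresholds}\label{sec:variant}

Fix a base $b>1$ and give each vertex $v$ a \emph{budget} $B_v>0$. Let $S_t$ be the set of vertices present at the start of round $t$, with $S_1=V$. The \emph{fee} of $v\in S_t$ in round $t$ and its total payment so far are
\begin{equation}\label{eq:fees}
w_t(v)=b^{-d_{S_t}(v)},\qquad W_t(v)=w_1(v)+\dots+w_t(v),
\end{equation}
with $W_0(v)=0$. A vertex leaves at the end of the first round in which its total exceeds its budget. The index $T_v$ of this round is its \emph{lifetime}. All lifetimes are finite, because every fee is at least $b^{-n}$.

\begin{algorithm}[ht]
\caption{Core Numbers from Lifetimes}\label{alg:main}
\textbf{Input:} Graph $G=(V,E)$, base $b>1$, budgets $B_v>0$.\\
\textbf{Output:} An estimate $\kest(v)$ for each $v\in V$.
\begin{algorithmic}[1]
\FOR{$t=1,2,\dots$ until no vertex is present}
\STATE Each $v\in S_t$ pays $b^{-d_{S_t}(v)}$ and announces whether $W_t(v)>B_v$.
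\STATE The vertices that answer yes leave, with $T_v=t$. The others form $S_{t+1}$.
\ENDFOR
\STATE Output $\kest(v)=\log_b T_v$ for each $v\in V$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:life}
For every vertex $v$,
\[
\min_{u\in V}B_u\;\le\;T_v\,b^{-k(v)}\;\le\;\sum_{u\in V}(B_u+1).
\]
\end{lemma}

\begin{proof}
Let $K\ni v$ induce a subgraph of minimum degree $k(v)$, and let $u$ be a vertex of $K$ that leaves first. All of $K$ is present in rounds $1,\dots,T_u$, so each fee of $u$ is at most $b^{-k(v)}$. Hence $B_u<T_u\,b^{-k(v)}\le T_v\,b^{-k(v)}$.

In each round $t\le T_v$ the set $S_t$ contains $v$, so by Definition~\ref{def:core} some $u\in S_t$ has $d_{S_t}(u)\le k(v)$ and pays at least $b^{-k(v)}$. Together, the vertices therefore pay at least $T_v\,b^{-k(v)}$. Since no fee exceeds $1$, each vertex $u$ pays at most $B_u+1$ in its lifetime.
\end{proof}

\subsection{Private Implementation}\label{sec:private}

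From now on, let $b=e^{\eps/4}$. Each vertex independently draws $U_v$ uniformly from $(0,1)$ and takes the secret budget $B_v=(1-U_v)/U_v$. Thus
\begin{equation}\label{eq:tail}
\Pr[B_v\ge x]=\frac1{1+x}\qquad\text{for all }x\ge0.
\end{equation}

\begin{theorem}\label{thm:privacy}
With these choices, Algorithm~\ref{alg:main} is $\eps$-local edge differentially private.
\end{theorem}

\begin{proof}
The transcript is determined by the vector $T=(T_v)_{v\in V}$, so we compute the law of $T$. Fix a vector $\tau$ of positive integers. Put $S_t=\{u:\tau_u\ge t\}$, and define $w_t(v)$ and $W_t(v)$ from these sets by~\eqref{eq:fees}. These numbers depend on $G$ and $\tau$, but not on the budgets. We claim that $T=\tau$ if and only if
\[
W_{\tau_v-1}(v)\le B_v<W_{\tau_v}(v)\qquad\text{for all }v\in V.
\]
Necessity is just the rule for leaving. Conversely, suppose that the inequalities hold and that the run has so far produced $S_1,\dots,S_t$. After round $t$, a vertex $v\in S_t$ has paid $W_t(v)$, which exceeds $B_v$ exactly when $t=\tau_v$. So the run next produces $S_{t+1}$, and the claim follows by induction. By independence and~\eqref{eq:tail},
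\begin{equation}\label{eq:law}
\Pr\nolimits_G[T=\tau]
=\prod_{v\in V}\left(\frac1{1+W_{\tau_v-1}(v)}-\frac1{1+W_{\tau_v}(v)}\right)
=\prod_{v\in V}\frac{w_{\tau_v}(v)}{\bigl(1+W_{\tau_v-1}(v)\bigr)\bigl(1+W_{\tau_v}(v)\bigr)}.
\end{equation}

Now add an edge to $G$ to obtain $G'$, keeping $\tau$ and hence the sets $S_t$ fixed. Only the fees of the two endpoints can change, and each of these fees is divided by $1$ or by $b$. In an endpoint's factor on the right of~\eqref{eq:law}, the numerator is therefore divided by a number in $[1,b]$ and the denominator by a number in $[1,b^2]$. Hence
\[
b^{-2}\le\frac{\Pr_{G'}[T=\tau]}{\Pr_G[T=\tau]}\le b^4=e^{\eps}.
\]
Summing over any set of vectors $\tau$ shows that the transcript is $\eps$-edge differentially private.

The algorithm is local, since $v$ uses only $N(v)$, the public sets $S_t$, and its own budget. To dispense with the stored budget, let each $v\in S_t$ toss a fresh coin, staying with probability $\frac{1+W_{t-1}(v)}{1+W_t(v)}$ and leaving with probability $\frac{w_t(v)}{1+W_t(v)}$. These probabilities telescope to give the same law~\eqref{eq:law}. Adding a neighbor divides each numerator and denominator by a number in $[1,b]$, so each toss is an $(\eps/4)$-private local randomizer.
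\end{proof}

\begin{theorem}\label{thm:utility}
With probability at least $1-\beta$, every vertex $v$ satisfies $|\kest(v)-k(v)|\le\frac4\eps\ln\frac{2n^2}\beta$.
\end{theorem}

\begin{proof}
Let $\gamma=\beta/(2n)$. With probability at least $1-\beta$, all $n$ numbers $U_u$ lie in $[\gamma,1-\gamma]$, and then
\begin{equation}\label{eq:good}
B_u\ge\gamma\quad\text{and}\quad B_u+1\le1/\gamma\qquad\text{for all }u\in V.
\end{equation}
Lemma~\ref{lem:life} now gives $\gamma\le T_v\,b^{-k(v)}\le n/\gamma$ for every $v$. Taking logarithms to base $b$ finishes the proof.
\end{proof}

Theorems~\ref{thm:privacy} and~\ref{thm:utility} together prove Theorem~\ref{thm:main}.

\subsection{Efficient Implementation}\label{sec:efficient}

Call a round \emph{quiet} if no vertex leaves in it. All but at most $n$ rounds of Algorithm~\ref{alg:main} are quiet, so we speed up the clock after each quiet round. Let $q_t$ be the number of quiet rounds before round $t$, and replace the fee in~\eqref{eq:fees} by
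\[
w_t(v)=\ell_t\,b^{-d_{S_t}(v)},\qquad\text{where }\ell_t=b^{\,q_t+1/2}.
\]
Stop after at most $2n$ rounds, and let $\kest(v)$ be the number of quiet rounds in which $v$ was present. The base and the budgets are as in Section~\ref{sec:private}. The offset $1/2$ serves only to avoid a rounding error when $\eps$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
\emph{Privacy.} The multiplier $\ell_t\ge1$ is determined by $S_1,\dots,S_t$. Once $\tau$ is fixed, it is the same constant for $G$ and $G'$. So the proof of Theorem~\ref{thm:privacy} applies word for word to the process run until every vertex has left. The transcript of the first $2n$ rounds is a function of the resulting vector $T$.

\emph{Accuracy.} Assume~\eqref{eq:good}, and put $L=\log_b(2n/\gamma)=\frac4\eps\ln\frac{4n^2}\beta$. Fix $v$ and let $x=\kest(v)-k(v)$, an integer.

If $x\ge1$, consider the last quiet round in which $v$ was present. Some vertex then had at most $k(v)$ neighbors present, so it paid at least $b^{x-1/2}$, and it did not leave. Hence $b^{x-1/2}\le1/\gamma$.

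If $x\le-1$, then $v$ left within the $2n$ rounds, since otherwise it would have seen more than $n>k(v)$ quiet rounds. Choose $K$ and its first departing vertex $u$ as in Lemma~\ref{lem:life}. This vertex exceeded its budget with at most $2n$ fees, each at most $b^{x+1/2}$. Hence $\gamma\le2n\,b^{x+1/2}$.

In both cases $|x|/2\le|x|-1/2\le L$. So $|x|\le2L$ always.

\emph{Running time.} Let $C_t=\ell_1+\dots+\ell_t$, with $C_0=0$, and give each $v\in S_t$ the key
\[
D_t(v)=C_{t-1}+\bigl(B_v-W_{t-1}(v)\bigr)\,b^{\,d_{S_t}(v)}.
\]
Then $v$ leaves in round $t$ exactly when $D_t(v)<C_t$. If $v$ stays and $r$ of its neighbors leave, then $D_{t+1}(v)=C_t+(D_t(v)-C_t)\,b^{-r}$, so its key does not change when $r=0$. Keep the keys in a binary heap. In each round, extract all keys below $C_t$, and then update the remaining neighbors of the extracted vertices. The whole run has at most $2n$ rounds, $n$ extractions, and $m$ key updates, for a total of $O((n+m)\log n)$ operations.
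\end{proof}

\begin{thebibliography}{DHL$^+$25}

\bibitem[CNN22]{CNN22}
A.~Chaturvedi, H.~L. Nguyen, and T.~Nguyen.
Streaming submodular maximization with differential privacy.
arXiv:2210.14315, 2022.

\bibitem[DHL$^+$25]{DHLLSZ25}
L.~Dhulipala, M.~Henzinger, G.~Z. Li, Q.~C. Liu, A.~R. Sricharan, and L.~Zhu.
Near-optimal differentially private graph algorithms via the multidimensional AboveThreshold mechanism.
arXiv:2508.02182, 2025.

\bibitem[DLL23]{DLL23}
L.~Dhulipala, G.~Z. Li, and Q.~C. Liu.
Near-optimal differentially private $k$-core decomposition.
arXiv:2312.07706, 2023.

\bibitem[DLR$^+$22]{DLRSSY22}
L.~Dhulipala, Q.~C. Liu, S.~Raskhodnikova, J.~Shi, J.~Shun, and S.~Yu.
Differential privacy from locally adjustable graph algorithms: $k$-core decomposition, low out-degree ordering, and densest subgraphs.
In \emph{FOCS}, 2022.

\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
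Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, 2006.

\bibitem[Dur23]{Dur23}
D.~Durfee.
Unbounded differentially private quantile and maximum estimation.
arXiv:2305.01177, 2023.

\bibitem[GLM$^+$10]{GLMRT10}
A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth, and K.~Talwar.
Differentially private combinatorial optimization.
In \emph{SODA}, 2010.

\bibitem[HSV24]{HSV}
M.~Henzinger, R.~Safavi, and S.~Vadhan.
Concurrent composition for differentially private continual mechanisms.
arXiv:2411.03299, revised version; first posted in 2024.

\bibitem[HSZ24]{HSZ24}
M.~Henzinger, A.~R. Sricharan, and L.~Zhu.
Tighter bounds for local differentially private core decomposition and densest subgraph.
arXiv:2402.18020, 2024.

\bibitem[MB83]{MB83}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{Journal of the ACM}, 30(3):417--427, 1983.

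\bibitem[NV21]{NV21}
D.~Nguyen and A.~Vullikanti.
Differentially private densest subgraph detection.
In \emph{ICML}, 2021.

\end{thebibliography}

\end{document}
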